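# Minimum-Weight Triangulation in Time $2^{O(\sqrt n)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *minimum-weight triangulation* (MWT) problem asks for a triangulation of $n$ points in the plane with the smallest total edge length. It is NP-hard, and the fastest published exact algorithms take time $2^{O(\sqrt n\log n)}$. We give a deterministic algorithm with running time $2^{O(\sqrt n)}$, and we show that the Exponential Time Hypothesis rules out $2^{o(\sqrt n)}$. More generally, the running time is $2^{O(\sqrt k)}n^{O(1)}$ if only $k$ points lie in the interior of the convex hull. The algorithm rests on a structural fact: an optimal triangulation can be cut apart along closed walks that may have many edges, but can each be written down with $O(\sqrt k+\log n)$ bits.

## 1. Introduction

Let $S$ be a set of $n$ points in the plane, not all on one line. A *triangulation* of $S$ is a maximal crossing-free set of segments that join points of $S$ and have no such point in their interior. Its *weight* is the sum of the lengths of these segments, and an MWT is a triangulation of least weight.

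Mulzer and Rote [2008] proved that finding an MWT is NP-hard. We determine how hard it is: under the Exponential Time Hypothesis (ETH) [Impagliazzo et al. 2001], the best possible running time is $2^{\Theta(\sqrt n)}$.

The upper bound holds in a stronger form. Suppose that we know a connected subgraph $F$ of some MWT that contains the boundary of the convex hull, and that $k$ points of $S$ are not vertices of $F$. Then we find an MWT in time $2^{O(\sqrt k)}n^{O(1)}$. One may always take the hull boundary itself as $F$. In particular, the problem is polynomial for $k=O(\log^2 n)$.

Coordinates are rational, and we suppress factors polynomial in their bit length. No polynomial method is known for comparing sums of square roots [Blömer 1991], so, as usual, we count a comparison of two sums of edge lengths as one step. Without this convention, the algorithm finds a triangulation within $2^{-b}$ of the optimal weight, at an extra factor of $b^{O(1)}$. The lower bound applies to this version too.

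### 1.1 History of Exact Algorithms

*Dynamic programming.* A simple polygon can be triangulated optimally in cubic time [Gilbert 1979; Klincsek 1980]. For point sets with $k$ inner points, Hoffmann and Okamoto [2006] obtained $6^kn^{O(1)}$, and Knauer and Spillner [2006] improved this to $2^{O(\sqrt k\log k)}n^{O(1)}$.

*Separators.* Every triangulation has a balanced separating cycle with $O(\sqrt n)$ vertices. Trying all such cycles leads to time $n^{O(\sqrt n)}$ [Smith 1988; Lingas 1998]. Marx and Miltzow [2016] reached the same bound for counting triangulations and related problems. For the Euclidean TSP, de Berg et al. [2023] removed the logarithm from the exponent. They use the fact that few long edges of an optimal tour can pass through one place. This fails for an MWT, where $\Theta(n)$ long edges may run side by side.

*Subgraphs and supergraphs.* The diamond test [Das and Joseph 1989; Drysdale et al. 2001] excludes edges from the MWT. The $\beta$-skeleton [Keil 1994] and the LMT-skeleton [Dickerson et al. 1997] certify edges, and they can supply our graph $F$. These tests solve very large instances in practice [Haas 2018], but they give no worst-case guarantee.

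*Approximations.* Levcopoulos and Krznaric [1998] gave a constant-factor approximation, and Azizeddin et al. [2026] recently achieved the factor $4.575$. Remy and Steger [2009] found a quasi-polynomial approximation scheme.

### 1.2 Our Methods and Results

The logarithm in the earlier bounds is the price of naming a vertex of the separator. We measure a separator by the number of bits needed to describe it. A short edge is cheap to name once its first endpoint is known. Long edges are expensive, but we show that in an MWT they come in large groups whose endpoints lie on convex chains. Any part of such a chain can be named at once, however many edges it has.

Several ingredients are adapted from earlier work. Logarithmic weights for groups of objects appear in the separators of de Berg et al. [2020]. Separators bounded by the Euclidean norm of the costs are due to Gazit and Miller [1990] and Djidjev [2000], and our Lemma 7.1 uses the levels and fundamental cycles of Lipton and Tarjan [1979]. Chains of reflex vertices also play a role in the analysis of Levcopoulos and Krznaric [1998]. Describing a triangulation by a boundary equation underlies the linear program of Dantzig et al. [1985].

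The algorithm is Theorem 8.1. Its only external ingredient is the diamond test. The lower bound, Theorem 9.2, is a short consequence of the computer-verified gadgets of Mulzer and Rote.

## 2. Overview of the Algorithm

Fix an MWT $T$ that contains $F$, and let $I$ be the set of the $k$ points outside $F$. Let $F_0$ be a spanning tree of $F$ that contains all hull edges but one. The algorithm knows $F_0$ and $I$, but not $T$.

A *chain* is a formal integer sum of directed segments between points of $S$, where $vu=-uv$. A closed walk defines a chain. A triangle with vertices in $S$ is *empty* if it contains no further point of $S$, not even on its sides. We write $\partial\tau$ for the counterclockwise boundary of a triangle $\tau$.

The algorithm lists all closed walks with a short description. It then assembles the hull boundary from the chains of these walks, by repeatedly adding two chains and the boundary of an empty triangle. We must show that $T$ can be assembled in this way.

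Sections 3 and 4 study groups of long, almost parallel edges, called *ladders*. Section 5 defines the descriptions. Section 6 covers $T$ by ladders whose description costs $c$ satisfy $\sum c^2=O(k)$. Section 7 turns this into a decomposition of $T$ along walks of cost $O(\sqrt k+\log n)$.

## 3. Geometric Tools

The *wings* of an edge $e$ are the two open isosceles triangles with base $e$ and base angles $\pi/8$. A wing is *free* if it contains no point of $S$.

**Theorem 3.1** [Das and Joseph 1989]. *Every edge of an MWT has a free wing.*

Note that $\tan(\pi/8)>0.41$. Our second tool is an exchange argument.

**Lemma 3.2 (The Fan Lemma).** *Let $uv_0,\dots,uv_{d+1}$, $d\ge1$, be consecutive edges of $T$ around $u$ that bound $d+1$ triangles, with total angle less than $\pi$. Suppose that $uv_0$ and $uv_{d+1}$ have length at most $\omega$. Suppose that the other edges have length at least $\Lambda>\omega$ and pairwise enclose angles of at most $\pi/3$. Then $(d+1)\,\omega\ge\Lambda$.*

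*Proof.* Let $uv_i$ be a longest of these edges. The segment $v_{i-1}v_{i+1}$ meets the ray from $u$ through $v_i$ at distance less than $|uv_i|$ from $u$. Hence we can flip $uv_i$ to $v_{i-1}v_{i+1}$. The remaining edges at $u$ again form a fan, and we repeat this $d$ times.

If both neighbors of the flipped edge are long, the new edge is no longer than the old one, by the bound on the angle. If one neighbor is long, the weight grows by at most $\omega$. The last flip replaces an edge of length at least $\Lambda$ by one of length at most $2\omega$. The total change is thus at most $(d+1)\omega-\Lambda$, and it cannot be negative. ∎

## 4. Ladders

**Definition 4.1.** Let $L\ge10^4w$. A *bunch* with parameters $w,L$ is a nonempty set $\mathcal E$ of directed edges of $T$ with the following properties, in suitably rotated coordinates whose origin is one of the tails.

- The tails lie within distance $w$ of each other.
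- Every edge has length at least $L$ and points upward, with $|dx/dy|\le0.01$.
- All right wings are free, or all left wings are free.

Let $e_1$ and $e_2$ be the leftmost and the rightmost edge of $\mathcal E$ on the line $y=10w$. The edges of $T$ that meet this line from $e_1$ to $e_2$, inclusive and in this order, are the *rungs* of the *ladder* of $\mathcal E$. The lower endpoint of a rung is its *foot*, and the upper one is its *head*.

**Lemma 4.2.** *(a) Every rung satisfies $|dx/dy|\le0.02$. Its foot satisfies $|x|\le2w$ and $|y|\le10w$, and its head lies above $y=L/3$. In particular, rungs have length at least $L/4$, and any two feet are within distance $\omega:=21w$.*

*(b) If a rung $f$ lies between the rungs $f'$ and $f''$, then $|f|\le3\max(|f'|,|f''|)$.*

*Proof.* (a) By symmetry, assume that the right wings are free. Consider the corridor between $e_1$ and $e_2$ at heights $10w\le y\le L/3$. Its points satisfy $|x|\le1.01w+0.01y\le0.111y$. A point of the corridor therefore has distance at most $0.23y$ from the line of $e_1$. It projects to the lower half of $e_1$, at distance at least $0.89y$ from the foot. So it lies on $e_1$ or in the right wing of $e_1$, and the corridor contains no point of $S$.

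A rung $f$ cannot cross $e_1$ or $e_2$, so it runs through the whole corridor. This gives the claim about its head, and
$$|dx/dy|\le\frac{2.12w+L/300}{L/3-10w}<0.02 .$$

Suppose that $f$ extends below $y=-10w$. Then the feet of $e_1$ and $e_2$ lie strictly on opposite sides of $f$. Both are within distance $2.4w$ of $f$, and both project to points at distance more than $8w$ from the ends of $f$. Neither wing of $f$ is free, a contradiction. Hence the foot has $|y|\le10w$, and the slope bound gives $|x|\le2w$.

(b) Otherwise, the heads of $f'$ and $f''$ lie strictly on opposite sides of $f$, within distance $|f|/2$ of its foot. By (a), they are seen from this foot at an angle of less than $0.05$ with $f$. Again, neither wing of $f$ is free. ∎

Two consecutive rungs bound a triangle of $T$, and they share either the foot or the head. The feet thus form a walk in $T$, the *rail*. Its edges have length at most $\omega$. Any contiguous subsequence of the rungs, together with the triangles between them, will also be called a ladder. *Cutting* a rail edge splits a ladder into two, and every rung stays in one of the parts.

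### 4.1 The Shape of the Rail

Let $\varphi$ be the angle between a rail edge and the $x$-axis. The triangle of the ladder lies to the left of this edge, so we may take $|\varphi|<\pi/2+0.02$. At an inner vertex of the rail, with incoming angle $\varphi$ and outgoing angle $\varphi'$, the triangles of the ladder fill the angle $\pi+\varphi-\varphi'$. We call the vertex a *notch* if this is less than $\pi$. A rail is *taut* if it has no notch and turns by less than $\pi$ in total. A taut rail is a convex polygonal arc that turns clockwise.

**Lemma 4.3.** *A notch is the foot of at least $L/(100w)$ consecutive rungs. A rail without notches can be split into taut rails by at most one cut.*

*Proof.* For a notch with $d$ rungs, the Fan Lemma gives $d+1\ge L/(84w)$, and $L\ge10^4w$. Without notches, $\varphi$ is nonincreasing, and we cut the first edge with $\varphi<0$. ∎

**Lemma 4.4.** *Let $Z$ be a square of diameter less than $L/4$ that contains a taut rail. The rail can be computed from $S$, $Z$, its first edge $aa'$, and its last edge $b'b$.*

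*Proof.* If $a'$ lies on the segment $ab$, the rail is this segment, subdivided at the points of $S$. Otherwise, let $D$ be the set of points of $Z$ that lie weakly to the right of the directed lines $aa'$ and $b'b$ and weakly to the left of $ab$. This is a convex set that contains the convex hull $R$ of the rail. We claim that $S\cap D\subseteq R$. The rail is then the clockwise path from $a$ to $b$ on the convex hull of $S\cap D$.

Restrict the ladder so that it starts with the triangle on $aa'$ and ends with the triangle on $b'b$. Suppose that $x\in S\cap D$ lies outside $R$, and follow a segment from a generic interior point of $R$ to $x$. It leaves $R$ through a rail edge and enters the ladder. It cannot meet the rail again. It cannot cross an edge between two heads, since these edges lie above $Z$. Nor can it cross the first or the last rung, which meet $D$ only in $a$ and $b$. So $x$ is a vertex of the ladder. But the feet lie in $R$ and the heads lie outside $Z$. ∎

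### 4.2 Overlapping Ladders

A *corner* is a vertex together with an incident face of $T$. The corners of a ladder are the corners of its triangles at the feet, ordered from left to right. Each has a rung as one side, and a rung or a rail edge as the other side.

The *exit side* of a corner is the one that comes later in clockwise order, and the other is the *entry side*. If the exit side is a rung, the next corner of the ladder lies across it, at the same vertex. If it is a rail edge, the next corner lies at the other end of this edge, in the same triangle. The symmetric rule gives the previous corner.

**Lemma 4.5.** *Every maximal run of corners that are consecutive in two ladders $\sigma$ and $\sigma'$ contains the first or the last corner of one of them.*

*Proof.* Let $\omega\le\omega'$ be the parameters of $\sigma$ and $\sigma'$, and suppose that both ladders continue before and after the run. The exit side $f''$ of the last corner of the run must be a rung of one ladder and a rail edge of the other. All rungs of $\sigma'$ are longer than $3\omega'$. Hence $f''$ is a rung of $\sigma$ and a rail edge of $\sigma'$, and $|f''|\le\omega'$. The same holds for the entry side $f'$ of the first corner of the run.

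The exit side $f$ of that first corner is then a rung of $\sigma'$, so $|f|>3\omega'$. It is therefore also a rung of $\sigma$, and it lies between $f'$ and $f''$. This contradicts Lemma 4.2(b). ∎

## 5. Descriptions of Walks

### 5.1 A Forest of Cells

We assume $k\ge2$ here and in Section 6; otherwise these constructions are not needed.

A *cell* is a half-open dyadic square. Any two cells are nested or disjoint. Let $K=2^{14}$. For distinct $p,q\in I$, let $Q(p,q)$ be the cell that contains $p$ and satisfies
$$K\cdot\operatorname{side}Q(p,q)\le|pq|<2K\cdot\operatorname{side}Q(p,q).$$
Ordered by inclusion, these cells form a forest $\mathcal A$. The smallest cell of $\mathcal A$ that contains $p\in I$ is a leaf and contains no other point of $I$. We identify this leaf with $p$.

The following bound is familiar from well-separated pair decompositions [Callahan and Kosaraju 1995].

**Lemma 5.1.** *The forest $\mathcal A$ has $O(k)$ nodes.*

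*Proof.* Order $I$ by always choosing next a point farthest from the previous ones, and call this distance its radius. The first point has infinite radius. For every $r$, each point of $I$ is at distance less than $r$ from a point of radius at least $r$.

For $p,q\in I$ at distance $\delta$, apply this to $p$ and to $q$ with $r=\delta/4$. We get two distinct points at distance less than $3\delta/2$. The later one has its radius between $\delta/4$ and $3\delta/2$, and it lies within $2\delta$ of $p$. Charge $Q(p,q)$ to this point. Every point is charged by $O(1)$ cells. ∎

We use a standard variant of the centroid decomposition.

**Lemma 5.2.** *One can assign to every node $Z$ of $\mathcal A$ a connected set of nodes $C(Z)\ni Z$ with the following properties.*

*(a) Every path in $\mathcal A$ has a node $Z$ such that the whole path lies in $C(Z)$.*

*(b) The sets that contain a given node are nested. For every $t$, only $O(1)$ of them have their size in $[t,2t)$.*

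*(c) At most three nodes outside $C(Z)$ are adjacent to $C(Z)$.*

*Proof.* Start with the trees of $\mathcal A$. For a component $C$, choose a node $Z\in C$, set $C(Z)=C$, delete $Z$, and recurse on the new components. If $C$ has at most two outside neighbors, let $Z$ be a centroid. If it has three, let $Z$ be the node where the paths between them meet; the new components then have at most two. The size is halved at least in every second step. For (a), take the node of the path that is deleted first. ∎

By (b), only $O(k/t)$ nodes $Z$ satisfy $t\le|C(Z)|<2t$. Let $P(Z)$ be the set of points of $I\cap Z$ that belong to $C(Z)$. By (c), it is obtained from $I\cap Z$ by removing the points in at most three cells.

For a node $X$, let $R_t(X)$ be the largest set $C(Z)$ of size at most $t$ that contains $X$, if there is one. A directed segment $uv$ with $u,v\in I$ is *$t$-light* if $R_t(u)$ contains a cell $Q\ni u$ with
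$$K\cdot\operatorname{side}Q\le|uv|<6K\cdot\operatorname{side}Q .$$

### 5.2 The Moves

A *description* is a bit string that names a starting point in $S$ and a sequence of moves. Each move extends the walk from its current point $u$. Types and parameters are written in a self-delimiting code.

1. **A segment to a named point.** This takes $O(\log n)$ bits, or $O(\log k)$ bits if the point is in $I$.
2. **The path in $F_0$ to a named point.** This takes $O(\log n)$ bits.
3. **A segment $uv$ such that $uv$ and $vu$ are $t$-light.** We name $t$, the cell $Q\in R_t(u)$ for $uv$, the cell $Q'$ for $vu$, and finally $v\in R_t(Q')$. There are $O(1)$ choices for $Q'$, because it is close to $Q$ and of comparable size. This takes $O(\log 2t)$ bits.
4. **The path computed in Lemma 4.4, in either direction.** We name $t$ and five elements $Z,a,a',b',b$ of $R_t(u)$. This takes $O(\log 2t)$ bits.

A description can be decoded in polynomial time without knowledge of $T$. Strings that do not yield a closed walk are ignored.

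## 6. Covering the Triangulation by Ladders

The *depth* of a point is its graph distance from $F$ in $T$. Let $H=\lceil k^{1/3}\rceil$. At most $3k$ edges of $T$ have both ends in $I$. Hence there is an $h\in\{1,\dots,H\}$ such that at most $3k/H$ edges join depth $h$ to depth $h+1$. A point is *deep* if its depth exceeds $h$. All neighbors of a deep point lie in $I$, so at most $6k$ directed edges have a deep tail.

**Lemma 6.1.** *There is a family of ladders $\sigma$, each with a node $Z(\sigma)$ and the size $t(\sigma)=|C(Z(\sigma))|$, with the following properties.*

*(a) The rail of $\sigma$ is taut and consists of deep points. Every part of it is a move of type 4 with parameter $t(\sigma)$.*

*(b) Every rung of $\sigma$, directed from foot to head, is $t(\sigma)$-light.*

*(c) Every directed edge of $T$ with a deep tail is a rung of some $\sigma$, with the tail as its foot.*

*(d) The costs $c(\sigma)=\lceil\log_2 2t(\sigma)\rceil$ satisfy $\sum_\sigma c(\sigma)^2=O(k)$.*

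*Proof.* *Forming bunches.* Let $uv$ be a directed edge with a deep tail. By Lemma 5.2(a), the path from $u$ to $Q(u,v)$ has a node $Z$ such that the path lies in $C(Z)$. Assign $uv$ to $Z$. Then $u\in P(Z)$ and $|uv|\ge L:=K\cdot\operatorname{side}Z$.

Divide $Z$ into $g\times g$ squares, where $g=\lceil|C(Z)|^{1/3}\rceil$. Their diameter $w$ satisfies $L/w\ge10^4g$. Sort the edges assigned to $Z$ by the square of their tail, by $O(1)$ narrow sectors of directions, and by the side of a free wing. This gives $O(g^2)$ bunches. We call their ladders the *full ladders* of $Z$.

*Locating a rung in the forest.* Let $\mathcal E$ be one of these bunches, and let $Q^*=Q(p^*,q^*)$ for its longest edge $p^*q^*$. Then $Z\subseteq Q^*$ and $Q^*\in C(Z)$. By Lemma 4.2(b), all rungs are shorter than $6K\cdot\operatorname{side}Q^*$.

Consider a rung $uv$ with a deep foot $u$, and any foot $p\in P(Z)$ of the same ladder. We have $|pu|\le|uv|/100$. Let $Q$ be the smaller of the cells $Q(p,v)$ and $Q^*$. It lies on the path from $p$ to $Q^*$, so
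$$p\in Q,\qquad Q\in C(Z),\qquad \operatorname{side}Q=\Theta(|uv|).\tag{1}$$
If $u\in P(Z)$, we can take $p=u$. Then $K\cdot\operatorname{side}Q\le|uv|<6K\cdot\operatorname{side}Q$, and the rung is $|C(Z)|$-light.

Say that $Z$ and its ladders have *level* $t$, for a power of two $t$, if $t\le|C(Z)|<2t$. We claim:

(∗) A directed edge $uv$ with a deep tail is a rung of only $O(1)$ full ladders of each level.

Indeed, apply (1) with the tail $p$ of an edge of $\mathcal E$. Given $uv$, there are $O(1)$ choices for $Q$, and then $O(1)$ choices for $Z$ by Lemma 5.2(b). The square of the bunch lies within $21w$ of $u$, which leaves $O(1)$ bunches.

*Cutting the ladders.* We cut every full ladder of $Z$ in four steps.

1. Cut the rail edges between a deep and a non-deep point, and discard the parts that are not deep.
2. Cut the rail edge after every notch.
3. Make the rails taut by Lemma 4.3.
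4. Cut the rail edges with exactly one endpoint in $P(Z)$, and discard the parts outside $P(Z)$.

The remaining parts form our family, with $Z(\sigma)=Z$. Property (a) follows from Lemma 4.4, and (b) was shown above. An edge assigned to $Z$ has a deep tail in $P(Z)$, so it is never discarded. This gives (c).

*Counting.* There are $O(k/t)\cdot O(t^{2/3})=O(k/t^{1/3})$ full ladders of level $t$.

An edge cut in step 1 joins depth $h$ to depth $h+1$. The triangle of the ladder on this edge has a rung with a deep foot. By (∗), step 1 makes $O(k/H)$ cuts at each level.

By Lemma 4.3, each notch in step 2 has at least $t^{1/3}$ rungs, all with a deep foot. By (∗), there are $O(k/t^{1/3})$ such notches at level $t$.

Step 3 at most doubles the number of parts. In step 4, membership of a deep point in $P(Z)$ is decided by at most 16 half-planes, and a taut rail enters or leaves each of them at most twice. So this step also costs only a constant factor. Summing over the $O(\log k)$ levels,
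$$\sum_\sigma c(\sigma)^2=\sum_t O\!\left(\frac k{t^{1/3}}+\frac kH\right)\log^2 2t=O(k).\qquad∎$$

The ladders may overlap. We now make them disjoint.

**Lemma 6.2.** *The corners at deep points can be partitioned into classes $x$ with integer costs $c(x)\ge1$ and $\sum c(x)^2=O(k)$. Each class is of one of two kinds:*

- *a contiguous run of corners of a ladder $\sigma$ from Lemma 6.1, with $c(x)=c(\sigma)$;*
- *a single corner whose two sides, directed away from it, are $2^{c(x)}$-light.*

*Proof.* Process the ladders in order of nondecreasing cost, and maintain a set of disjoint runs. To process $\sigma$, remove its corners from all existing runs and add $\sigma$ as a new run.

By Lemma 4.5, a maximal common part of $\sigma$ and an old run either contains an end of the old run or contains an end of $\sigma$. In the first case the old run only gets shorter. The second case occurs at most twice, and it splits a run of cost at most $c(\sigma)$. Hence the sum of the squared costs grows by at most $3c(\sigma)^2$.

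Now consider a corner at a deep point that belongs to no ladder. By Lemma 6.1(c), each of its two sides is a rung of some ladder, necessarily the first or the last one. Make the corner a class, and give it the larger of the costs of these two ladders. Each ladder is charged at most twice. ∎

## 7. Cycles with Short Descriptions

### 7.1 A Spanning Tree with Cheap Fundamental Cycles

**Lemma 7.1.** *Let $G$ be a plane graph whose outer face is bounded by a cycle and whose other faces are triangles. Let its vertices be partitioned into classes, each with a given spanning tree, such that one class $x_0$ contains the outer cycle. Let the classes have integer costs $c(x)\ge1$, with $c(x_0)=1$ and $\sum c(x)^2\le\Delta^2$ for an integer $\Delta$. Then the given trees extend to a spanning tree of $G$ in which every fundamental cycle meets classes of total cost at most $7\Delta$.*

*Proof.* Two classes are adjacent if an edge joins them. It suffices to find a spanning tree on the classes in which any two adjacent classes are connected by a path of cost at most $7\Delta$.

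Let $d(x)$ be the least total cost of a path of classes from $x_0$ to $x$, including both ends. Put $\ell(x)=d(x)-c(x)+1$, and say that $x$ occupies the *layers* $\ell(x),\dots,d(x)$. Every $x\ne x_0$ has an adjacent *parent* $p$ with $d(p)=\ell(x)-1$. Adjacent classes $x,y$ satisfy $\ell(y)\le d(x)+1$.

Let $r\ge1$, and let $B$ be a connected component of the classes with $\ell>r$. Every neighbor of $B$ occupies layer $r$. We claim that these neighbors form a connected set. The classes with $\ell\le r$ are connected through their parents, so the complement of $B$ is connected too. The edges of $G$ that leave $B$ are therefore dual to a simple cycle, which avoids the outer face. Two consecutive edges of this cycle share a triangle, so their endpoints outside $B$ are equal or adjacent. This proves the claim.

A class $x$ occupies layers from exactly $c(x)$ residues modulo $\Delta$. Hence there is a residue $r_0$ such that the classes occupying a layer $r\equiv r_0$ have total cost at most $\Delta$. Call these classes *marked*.

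For each $r\equiv r_0$, the connected components of the classes that occupy layer $r$ are *groups*. Every unmarked class is a group by itself. Choose a spanning tree in each group. In each group other than $\{x_0\}$, join a member with the smallest $\ell$ to its parent. The smallest value of $\ell$ decreases from group to group, so we obtain a spanning tree. On a path toward $x_0$, the unmarked classes occupy disjoint intervals of layers, in decreasing order.

Let $x$ and $y$ be adjacent, and let $r\equiv r_0$ be the largest integer below both $\ell(x)$ and $\ell(y)$. Then $d(x),d(y)\le r+3\Delta$. Follow the tree from $x$ and from $y$ toward $x_0$.

If $r<1$, the two paths meet at $x_0$. Otherwise, $x$ and $y$ lie in the same component $B$ as above. Both paths first leave $B$ at a neighbor of $B$, so by the claim they reach the same group of layer $r$. In either case, the unmarked classes on each path cost at most $3\Delta$, and all marked classes together cost at most $\Delta$. ∎

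### 7.2 The Graph of Corners

We define a plane graph $G$ on the corners of $T$, including those of the outer face. Draw a slightly shrunken copy of every triangle and a slightly enlarged copy of the hull boundary. For every edge $uv$ of $T$, join the two corners at $u$ on either side of $uv$, and do the same at $v$. This creates a quadrilateral over every edge and a face over every point. Triangulate these faces arbitrarily; a face with two sides is collapsed to an edge.

*Projection* sends each corner to its point. An edge of $G$ projects to a point or to an edge $uv$ of $T$. In the latter case, $uv$ is a side of both corners. The boundary of a shrunken triangle $\tau$ projects to the chain $\partial\tau$, and the boundary of any other bounded face projects to the zero chain.

We use the classes of Lemma 6.2. A run of corners is a path in $G$, and this path is its given spanning tree.

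All corners at points of depth at most $h$ form one more class $x_0$. To define its tree, extend $F_0$ to a tree on these points by breadth-first search from $F$. Take one edge of $G$ over each edge of this tree, using the outer cycle of $G$ for the hull edges. Add a spanning tree of the corners at each of these points.

By Lemma 6.2, we can apply Lemma 7.1 with $\Delta=O(\sqrt k+1)$. Let $Y$ be the resulting spanning tree of $G$.

**Lemma 7.2.** *The projection of every fundamental cycle of $Y$ has a description with $O(\sqrt k+\log n)$ bits.*

*Proof.* Each class is a subtree of $Y$. The cycle thus consists of at most one tree path in each class, and of single edges that join these paths.

The path in $x_0$ projects to at most $h$ edges toward $F$, a path in $F_0$, and at most $h$ edges away from $F$. At most two of these single edges have an endpoint in $F$. Moves of types 1 and 2 describe the path with $O(\log n+H\log k)$ bits. The at most two joining edges at $x_0$ take $O(\log n)$ bits.

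A path in any other class $x$ projects to a point or to a part of a rail. It takes $O(c(x))$ bits by Lemma 6.1(a).

Finally, consider a joining edge between corners in classes $x,x'\ne x_0$ that projects to an edge $uv$. If $uv$ is a rail edge of the ladder of $x$ or of $x'$, we use a move of type 4. Otherwise, both $uv$ and $vu$ are $2^{\max(c(x),c(x'))}$-light, and we use a move of type 3. Either move takes $O(c(x)+c(x'))$ bits.

The total is $O(\Delta+H\log k+\log n)=O(\sqrt k+\log n)$. ∎

## 8. The Algorithm

**Theorem 8.1.** *Let $F$ be a given connected subgraph of an MWT of $S$ that contains the hull boundary and all but $k$ of the $n$ points. Then an MWT of $S$ can be computed deterministically in time $2^{O(\sqrt k)}n^{O(1)}$. In particular, an MWT of any $n$ points can be computed in time $2^{O(\sqrt n)}$.*

*Proof.* Decode all bit strings up to the length given by Lemma 7.2. Let $\mathcal C$ consist of the zero chain and the chains of the resulting closed walks. Then $|\mathcal C|\le2^{O(\sqrt k)}n^{O(1)}$.

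Set $f_0(0)=0$, and $f_0(z)=\infty$ for all other $z\in\mathcal C$. Compute
$$f_{i+1}(z)=\min\{\,f_i(z_1)+f_i(z_2)+\operatorname{perimeter}(\tau)\;:\;z=z_1+z_2+\partial\tau\,\}.$$
Here $z_1,z_2\in\mathcal C$, and $\tau$ is an empty triangle or is absent, in which case its boundary and perimeter are zero. We run as many rounds as $G$ has faces, which is $O(n)$. We then trace back the value for the counterclockwise hull boundary $z^*$. Each round takes time $|\mathcal C|^2n^{O(1)}$.

A finite value for $z^*$ comes from a multiset of empty triangles whose boundaries sum to $z^*$. The number of these triangles that cover a generic point equals the winding number of $z^*$ around it. The triangles therefore tile the convex hull. Since they are empty, they form a triangulation of $S$. The sum of their perimeters is twice its weight minus the perimeter of the hull.

It remains to show that the value of $T$ is attained. The edges of $G$ outside $Y$ form a spanning tree of the dual graph. We root it at the outer face. This root has a single child, because $Y$ contains all outer edges but one. Every other face $\phi$ has at most two children.

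The faces in the subtree of $\phi$ fill the interior of a fundamental cycle. Let $z(\phi)$ be the chain of its projection, oriented counterclockwise. By Lemma 7.2, $z(\phi)\in\mathcal C$. Moreover, $z(\phi)$ is the sum of the chains of the children of $\phi$, plus $\partial\tau$ if $\phi$ is the shrunken copy of a triangle $\tau$. For the child of the root, $z(\phi)=z^*$. By induction, the final value for $z^*$ is at most the total perimeter of the triangles of $T$. ∎

The recurrence only produces triangulations, and $T$ is among its candidates. Running it with edge lengths rounded to $b+O(\log n)$ binary places thus gives the approximate version stated in the introduction.

## 9. The Lower Bound

A *positive 1-in-3 formula* is a set of triples of variables. It is satisfied if exactly one variable in each triple is true. The reduction of Mulzer and Rote gives the following.

**Proposition 9.1** [Mulzer and Rote 2008, Sections 6–8]. *Let a positive 1-in-3 formula be given with a planar drawing of its connected incidence graph along the lines of an $m\times m$ grid. In polynomial time, one can construct a set of $O(m^2)$ points and a number $w$ such that the MWT has weight at most $w$ if the formula is satisfiable, and at least $w+0.0005$ otherwise.*

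Mulzer and Rote place all variables on one line, but their analysis does not use this. Scale the drawing by a large constant, and put a variable gadget or a clause gadget at every vertex. Their Lemma 6.2 routes a link along any rectilinear path with a long horizontal and a long vertical part, which a small detour provides. Their Lemmas 7.1–7.5 treat the gadgets and links separately and give a gap of $0.0007$. Every grid square receives $O(1)$ points.

**Theorem 9.2.** *Unless ETH fails, an MWT cannot be computed in time $2^{o(\sqrt n)}$, and hence not in time $2^{o(\sqrt k)}n^{O(1)}$. This holds even if an additive error of $10^{-4}$ is allowed.*

*Proof.* We start from GRID EMBEDDED SAT. The input is a CNF formula with at most three literals per clause and at most three occurrences per variable, together with a planar drawing of its incidence graph in an $m\times m$ grid. Under ETH, this problem has no algorithm with running time $2^{o(m)}$ [de Berg et al. 2020]. We may assume that the incidence graph is connected.

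Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the standard triples
$$(\neg\ell_1,a,b),\quad(\ell_2,b,c),\quad(\neg\ell_3,c,d),$$
with new variables $a,b,c,d$. They can be satisfied if and only if the clause is true.

To obtain a positive formula, we use the inequality gadget of Mulzer and Rote. The triples $(p,q,r)$, $(p,r,s)$, $(q,r,s)$ force $p$ to be false, which supplies the missing literals of short clauses. The additional triple $(x,p,y)$ forces $y=\neg x$.

All replacements are planar, have constant size, and keep the degrees at most three. They fit into the drawing after refining the grid by a constant factor. Proposition 9.1 now yields $n=O(m^2)$ points, and an algorithm with running time $2^{o(\sqrt n)}$ would decide the formula in time $2^{o(m)}$. ∎

## 10. Conclusion

### 10.1 Constants

Theorems 8.1 and 9.2 match up to the constant in the exponent. Our constant is large, and we made no attempt to reduce it. The algorithm is not meant to compete with the skeleton heuristics on typical inputs.

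### 10.2 Open Problems

Our algorithm uses space $2^{O(\sqrt n)}$. Can the same running time be achieved in polynomial space?

The diamond test does not hold in its present form when edges are prescribed that need not belong to any MWT. We do not know whether the bound extends to such constrained problems, for example to polygons with holes. Nor do we know whether $k$ can be replaced by the number of connected components of a known subgraph of the MWT.

Two questions raised by Mulzer and Rote are not settled here: whether the problem lies in NP, and whether it can be solved in expected polynomial time for random points.
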